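# A SHORT PROOF OF THE BIAS AND VARIANCE FORMULAS FOR DENSITY ESTIMATION BY LOCAL $L_2$-FITTING

Claude

*Autonomous unpublished manuscript*

Naito (2004) obtained the bias and variance of a class of density estimators in which a fitted parametric density is multiplied by a local correction. We give a short proof of his theorem, for every index $\alpha$ and with the same remainder terms. Exchangeability reduces the problem to three moments of one or two summands. In each of them we move the corresponding observations to the target point before fitting the parameter. This removes the dependence, and a single application of the mean value theorem bounds the error. The regularity conditions are made explicit and are verified for smooth functionals. The Gaussian kernel with a Gaussian start is also covered.

**1. Introduction.** Let $X_1,\dots,X_n$ be a random sample from a density $f$. A parametric fit $g(x,\hat\theta)$ is accurate when its model is right, whereas a kernel estimator needs no model. One way to combine the two is to multiply the parametric fit by a factor estimated from the observations near $x$.

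Hjort and Glad (1995) proposed such a factor, and Hjort and Jones (1996) proposed two others. Naito (2004) placed all three in a family $\hat f_\alpha$ indexed by a real number $\alpha$. His main result, Theorem 1 of that article, gives the leading bias of $\hat f_\alpha$ and shows that its variance agrees with that of the kernel estimator up to small terms. His comparison of the estimators and his choice of $\alpha$ rest on this result.

The difficulty is that the same data determine both $\hat\theta$ and the correction. Following Hjort and Glad, Naito expands the estimator to second order in $\hat\theta-\theta_0$, where $\theta_0$ is the limit of $\hat\theta$. The coefficients are a random vector and a random matrix. He then inserts a stochastic expansion of $\hat\theta$ and evaluates two means, two variances and a covariance involving products of dependent averages. Fan, Wu and Feng (2009) also pass from a fixed to an estimated start, in a regression setting.

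The proof given here does not expand the random estimator, and no products of averages arise. It uses two earlier ideas. The first is the remark of Hjort and Glad [(1995), Section 3] that parameter estimation matters little because the contributing observations are close to $x$. The second is the computation of moments by deleting or replacing one or two observations, familiar from the stability analysis of learning rules [Devroye and Wagner (1979) and Bousquet and Elisseeff (2002)]. Our step is to replace these observations *by the target point itself*. They then move only a distance of order $h$, the bandwidth, and this gains the second factor of $h$ in the remainder $h^2/n$.

Section 2 writes the estimator as a weighted kernel average, and Section 3 states the theorem. Section 4 verifies the conditions for standard estimators and shows why a condition of the kind imposed on $\hat\theta$ is needed. Proofs are in Section 5. The proof of the theorem does not use Section 4.

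**2. The local $L_2$-fitting estimator.** Let $K$ be a bounded symmetric density, and write $K_h(u)=h^{-1}K(u/h)$, $\mu_{2,K}=\int z^2K(z)\,dz$ and $R(K)=\int K(z)^2\,dz$. Naito's estimator is

$$\hat f_\alpha(x)=g(x,\hat\theta)\,\frac{n^{-1}\sum_{i=1}^nK_h(X_i-x)\,g(X_i,\hat\theta)^{1-\alpha}}{\int K_h(t-x)\,g(t,\hat\theta)^{2-\alpha}\,dt}.\tag{2.1}$$

The indices $\alpha=0$ and $\alpha=1$ give the estimators of Hjort and Jones, and $\alpha=2$ gives that of Hjort and Glad.

Fix $x$ and $\alpha$, and put

$$r(u,\theta)=\frac{g(x+u,\theta)}{g(x,\theta)},\qquad D(\theta)=\int K(z)\,r(hz,\theta)^{2-\alpha}\,dz,\qquad w(z,\theta)=\frac{r(hz,\theta)^{1-\alpha}}{D(\theta)}.$$

With $Z_i=(X_i-x)/h$, formula (2.1) becomes

$$\hat f_\alpha(x)=\frac1n\sum_{i=1}^nY_i,\qquad Y_i=h^{-1}K(Z_i)\,w(Z_i,\hat\theta).\tag{2.2}$$

Since $r(0,\theta)=1$ for every $\theta$, the weight $w$ depends only weakly on $\theta$ when $h$ is small.

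**3. Asymptotic theory.** Let $F$ and $F_n$ be the true and empirical distributions. Let $\hat\theta=T(F_n)$, $\theta_0=T(F)$ and $g_0=g(\cdot,\theta_0)$. Naito takes $T$ to be a smooth functional with influence function $I$. He assumes regularity conditions, which he does not list, under which

$$\hat\theta=\theta_0+\frac1n\sum_{i=1}^nI(X_i)+\frac dn+\varepsilon_n,\qquad \varepsilon_n=O_p(n^{-1}),\quad E\varepsilon_n=O(n^{-2}).\tag{3.1}$$

We make the regularity explicit as follows. The symbol $\nabla$ denotes differentiation in $\theta$, and $C$ denotes constants independent of $n,h,u,z$ and $\theta$.

(C1) *Smoothness.* The density $f$ is bounded and is $C^4$ near $x$. The parameter $\theta_0$ and the values of $\hat\theta$ lie in a compact convex set $\Theta\subset\mathbb R^p$. The function $g$ is positive and $C^4$ near $\{x\}\times\Theta$.

(C2) *Kernel tails.* There are $h_0>0$ and an even function $H\ge1$, nondecreasing in $|u|$, such that on $\Theta$

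$$|\nabla^j\{r(u,\theta)^\beta\}|\le H(u),\qquad j=0,1,2,\quad \beta=1-\alpha,\ 2-\alpha,$$

and such that $G(z)=(1+|z|)H(h_0z)$ satisfies $\int KG^4<\infty$.

(C3) *Regularity of $\hat\theta$.* For $k=1,2$ and $u=(u_1,\dots,u_k)$, let $\hat\theta[u]$ be the estimate computed from $x+u_1,\dots,x+u_k,X_{k+1},\dots,X_n$. Then

$$|E\hat\theta[0]-\theta_0|+E|\hat\theta[0]-\theta_0|^2\le \frac Cn,\tag{3.2}$$

$$E|\hat\theta[u]-\hat\theta[0]|\le C\left(\frac{|u|}{n}+\frac1{n^{3/2}}\right)\prod_{j\le k}H(u_j).\tag{3.3}$$

Here and below, only displacements $hz$ with $0\le h\le h_0$ and $z$ in the support of $K$ are considered. For a compactly supported kernel, (C2) therefore follows from (C1), with $H$ constant. Condition (C3) says that $\hat\theta$ has the usual parametric accuracy and reacts smoothly to moving an observation. Proposition 1 derives it from the smoothness of $T$.

THEOREM 1 [Naito (2004)]. *Assume* (C1)–(C3), *and let*

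$$b_\alpha(x)=\frac{(g_0(x)^{1-\alpha}f(x))''}{g_0(x)^{1-\alpha}}-\frac{f(x)(g_0(x)^{2-\alpha})''}{g_0(x)^{2-\alpha}}.$$

*As $n\to\infty$ and $h\to0$,*

$$\operatorname{Bias}\hat f_\alpha(x)=\frac{h^2}{2}\mu_{2,K}\,b_\alpha(x)+O\left(h^4+\frac{h^2}n+\frac1{n^2}\right),\tag{3.4}$$

$$\operatorname{Var}\hat f_\alpha(x)=\frac{R(K)}{nh}f(x)-\frac{f(x)^2}{n}+O\left(\frac hn+\frac1{n^2}\right).\tag{3.5}$$

No relation between $n$ and $h$ is required, and the model need not contain $f$. The proof applies to any estimator that satisfies the conditions and is symmetric in the observations.

**4. Supplements.** This section concerns the scope of the conditions.

4.1. *Smooth functionals.* Representations such as (3.1) come from second-order expansions of $T$ [cf. Shao (1991)]. Such an expansion also gives (C3). Let $\|\cdot\|$ be a seminorm on the linear span of $F$ and the point masses $\delta_t$, with $E\|F_n-F\|^3=O(n^{-3/2})$. The supremum norm of distribution functions is one example.

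PROPOSITION 1. *Suppose that $T$ takes values in $\Theta$ and that, for distributions $P$ with $\|P-F\|$ small,*

$$T(P)=\theta_0+\int I\,d(P-F)+Q(P-F,P-F)+O(\|P-F\|^3),\tag{4.1}$$

*where the linear term and the bilinear map $Q$ are bounded with respect to $\|\cdot\|$. If*

$$|I(x+u)-I(x)|\le C|u|H(u),\qquad \|\delta_{x+u}-F\|^3\le CH(u),$$

*then* (C3) *holds.*

For a compactly supported kernel, the last two conditions ask only that $I$ be Lipschitz at $x$ and that $\|\delta_t\|$ be bounded near $x$.

Expansion (4.1) holds for smooth functions of moments by Taylor's theorem. It also holds for maximum likelihood over a ball $\Theta$ in a smooth model. Put $L_P=\int\log g(t,\cdot)\,dP(t)$, and let $\|P\|$ be the $L_2$-Sobolev norm of $L_P$, of an order exceeding $4+p/2$. This is a Hilbert seminorm, so $E\|\delta_{X_1}\|^4<\infty$ gives $E\|F_n-F\|^4=O(n^{-2})$. It also dominates the $C^4$ norm of $L_P$. Suppose that $\theta_0$ is the unique maximizer of $L_F$, is interior, and has a nonsingular Hessian. The implicit function theorem, applied to $\nabla L(\theta)=0$, then makes the maximizer a $C^3$ function of $L$ near $L_F$. This gives (4.1).

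4.2. *The need for regularity beyond* (3.1). Representation (3.1) alone does not imply (3.4). Let $f$ and $K$ be uniform on $[-1,1]$, and let $g(t,\theta)\propto e^{-\theta t}$ on that interval. Take $\Theta=[-1,1]$, $\theta_0=0$, $x=0$, $\alpha=2$ and $h=n^{-1/2}$. Conditions (C1) and (C2) hold and $g_0=f$, so (3.4) asserts a bias of $O(n^{-2})$.

For $0<c\le1$ and $h\le a\le1$, consider

$$\hat\theta=\frac cn\sum_{i=1}^n\operatorname{sgn}(X_i)\,1\{|X_i|\le a\},$$

which has mean zero and variance $c^2a/n$. Since $e^y\ge1+y$,

$$\operatorname{Bias}\hat f_2(0)=E[K_h(X_1)(e^{X_1\hat\theta}-1)]\ge E[K_h(X_1)X_1\hat\theta]=\frac{ch}{4n}.$$

If $c=a=1$, then (3.1) holds with $d=\varepsilon_n=0$, but the bias is at least $n^{-3/2}/4$. Thus $I$ needs some smoothness at $x$. The calculation of Hjort and Glad uses this as well, since it differentiates $I$ there.

If $c=n^{-1/4}$ and $a=h$, then (3.1) holds with $I=0$, $d=0$ and $E\varepsilon_n^2=n^{-2}$, but the bias is at least $n^{-7/4}/4$. Thus the remainder also needs some regularity.

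Finally, these estimators satisfy (3.2) and $|\hat\theta[u]-\hat\theta[0]|\le2c/n$, and (3.4) fails whenever $c\sqrt n\to\infty$. Hence $n^{-3/2}$ in (3.3) cannot be replaced by a term of larger order.

4.3. *The Gaussian kernel and model.* Naito's numerical work uses the standard normal kernel $\phi$ and a normal start with the sample mean and variance, $\hat\theta=(\bar X,s^2)$. This estimator is not confined to a compact set, but its excursions are negligible. We set $\hat f_\alpha(x)=0$ when the denominator of (2.1) is infinite, which can happen for $\alpha>2$.

PROPOSITION 2. *In this setting, let $f$ be bounded and $C^4$ near $x$, with $Ee^{\lambda X_1^2}<\infty$ for some $\lambda>0$. Then* (3.4) *and* (3.5) *hold for every $\alpha$, as $n\to\infty$ and $h\to0$ with $nh\ge1$.*

This covers all the normal mixtures and skew-normal densities in Naito's comparisons. The restriction $nh\ge1$ is weaker than the usual consistency requirement $nh\to\infty$.

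**5. Proofs.** We begin with the usual kernel calculation for a nonrandom parameter. Define

$$m(\theta)=\int K(z)\,w(z,\theta)\,f(x+hz)\,dz,\qquad v(\theta)=\int K(z)^2\,w(z,\theta)^2\,f(x+hz)\,dz.$$

LEMMA 1. *Under* (C1) *and* (C2), *for small $h$ and uniformly on $\Theta$,*

$$|w(z,\theta)|\le CG(z),\qquad|\nabla w(z,\theta)|\le ChG(z),\tag{5.1}$$

$$|\nabla m(\theta)|+|\nabla^2m(\theta)|=O(h^2),\qquad v(\theta)=R(K)f(x)+O(h^2),\tag{5.2}$$

$$m(\theta_0)=f(x)+\tfrac12h^2\mu_{2,K}\,b_\alpha(x)+O(h^4).\tag{5.3}$$

PROOF. Suppose that $|\varphi|\le CH^2$ and that $\varphi$ has bounded derivatives up to order $j\in\{2,4\}$ on a fixed interval around zero. Then $\varphi(u)$ differs from its Taylor polynomial of degree $j-1$ by at most $C|u|^jH(u)^2$. Inside the interval this is Taylor's theorem, and outside it holds because $|u|$ is bounded below. By symmetry and (C2),

$$\int K(z)\varphi(hz)\,dz=\begin{cases}\varphi(0)+O(h^2),&j=2,\\[2pt] \varphi(0)+\frac12h^2\mu_{2,K}\,\varphi''(0)+O(h^4),&j=4.\end{cases}\tag{5.4}$$

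Write $m=N/D$, where $N(\theta)=\int K(z)\,r(hz,\theta)^{1-\alpha}f(x+hz)\,dz$. By (C2), both $N$ and $D$ may be differentiated twice under the integral. Since $r(0,\theta)=1$, the $\theta$-derivatives of $r^\beta$ vanish at $u=0$. The first line of (5.4) therefore shows that $N-f(x)$ and $D-1$ are $O(h^2)$, together with their first two $\theta$-derivatives. This proves the first part of (5.2). The same line, with the kernel $K^2/R(K)$, gives the second part. The second line of (5.4), applied to $N(\theta_0)$ and $D(\theta_0)$, gives (5.3).

Finally, $|\nabla\{r(u,\theta)^{1-\alpha}\}|\le C|u|H(u)$, by the mean value theorem near $u=0$ and by (C2) elsewhere. The quotient rule now gives (5.1). □

PROOF OF THEOREM 1. The summands in (2.2) are exchangeable, so

$$E\hat f_\alpha(x)=EY_1,\qquad \operatorname{Var}\hat f_\alpha(x)=\frac{EY_1^2-E[Y_1Y_2]}{n}+E[Y_1Y_2]-(EY_1)^2.\tag{5.5}$$

By conditioning on the first $k$ observations, we can write each of $EY_1$, $E[Y_1Y_2]$ and $hEY_1^2$ as

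$$\int E\,W(z,\hat\theta[hz])\prod_{j\le k}K(z_j)f(x+hz_j)\,dz_j,\tag{5.6}$$

where, respectively, $k=1,2,1$ and

$$W(z,\theta)=w(z_1,\theta),\qquad w(z_1,\theta)\,w(z_2,\theta),\qquad K(z_1)\,w(z_1,\theta)^2.$$

Put $\rho=h/n+n^{-3/2}$. In all three cases, (5.1) and (3.3) give

$$|\nabla W(z,\theta)|\le Ch\prod_{j\le k}G(z_j)^2,\qquad E|\hat\theta[hz]-\hat\theta[0]|\le C\rho\prod_{j\le k}G(z_j).$$

Since $f$ is bounded and $\int KG^3<\infty$, the mean value theorem shows that replacing $\hat\theta[hz]$ by $\hat\theta[0]$ changes (5.6) by $O(h\rho)$.

After this replacement the parameter does not depend on $z$. By Fubini's theorem, the three integrals become $E[m(\hat\theta[0])]$, $E[m(\hat\theta[0])^2]$ and $E[v(\hat\theta[0])]$. The gradient and Hessian of $m^k$ are $O(h^2)$ by Lemma 1, so Taylor's theorem and (3.2) give

$$|E[m(\hat\theta[0])^k]-m(\theta_0)^k|\le Ch^2\{|E\hat\theta[0]-\theta_0|+E|\hat\theta[0]-\theta_0|^2\}\le Ch\rho.$$

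Using (5.2) for $v$, we conclude that

$$EY_1=m(\theta_0)+O(h\rho),\qquad E[Y_1Y_2]=m(\theta_0)^2+O(h\rho),\qquad EY_1^2=\frac{R(K)f(x)}h+O(h+\rho).$$

Insert these and (5.3) into (5.5). Since $h\rho\le2(h^2/n+n^{-2})$ and $\rho/n=O(n^{-2})$, we obtain (3.4) and (3.5). □

It remains to prove the two supplementary propositions.

PROOF OF PROPOSITION 1. Because $T$ is bounded, the remainder bound in (4.1) extends to all $P$, and $|T(P)-\theta_0|\le C\|P-F\|$. Let $F+\Delta_u$ be the empirical distribution defining $\hat\theta[u]$, and put $A=\prod_{j\le k}H(u_j)^{1/3}$. Separating the $k$ fixed points from the other $n-k$ observations gives

$$E\|\Delta_u\|^3\le CA^3n^{-3/2},\qquad\|\Delta_u-\Delta_0\|\le \frac{CA}n,\qquad E\int I\,d\Delta_0=O(n^{-1}).$$

The first and third relations, at $u=0$, imply (3.2).

Now subtract the expansions (4.1) at $F+\Delta_u$ and $F+\Delta_0$. The linear terms differ by at most $CA^3|u|/n$. The quadratic terms differ by at most $C\|\Delta_u-\Delta_0\|(\|\Delta_u\|+\|\Delta_0\|)$. This quantity and the absolute values of both remainders have means at most $CA^3n^{-3/2}$, which proves (3.3). □

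PROOF OF PROPOSITION 2. Let $\bar\theta$ be the projection of $\hat\theta$ onto a closed rectangle $\Theta\subset\mathbb R\times(0,\infty)$ centered at $\theta_0$. Condition (C2) holds with $H(u)=Ce^{Cu^2}$ and small $h_0$. Proposition 1 applies with $\|P\|=\sum_{j=0}^2|\int t^j\,dP|$. Hence Theorem 1 holds for $\bar\theta$.

Markov's inequality for sixteenth moments of sample means gives $\Pr(\hat\theta\ne\bar\theta)=O(n^{-8})$. It now suffices to show that $E(hY_1)^4=O(1)$ for both choices of parameter. Indeed, the Cauchy–Schwarz inequality then shows that the first two moments of the two density estimators differ by $O(h^{-2}n^{-4})=O(n^{-2})$. For $\bar\theta$ the bound follows from (5.1).

For $\hat\theta$, put $\tau=1+(2-\alpha)h^2/s^2$. If $\tau\le0$, then $D=\infty$ and $Y_1=0$. Otherwise $\phi(z)\,r(hz,\hat\theta)^{2-\alpha}/D$ is a normal density in $z$ with variance $1/\tau$. It is therefore at most $\sqrt\tau\,\phi(0)$, and taking $z=0$ gives $1/D\le\sqrt\tau$.

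For $\alpha\le1$, the inequality $r^{1-\alpha}\le\max(1,r^{2-\alpha})$ now gives $hY_1\le\sqrt\tau$. For $\alpha>1$, put $y=(X_1-\bar X)/s$. Then $y^2\le n$ and

$$-\log r(hZ_1,\hat\theta)=\tfrac12\{y^2-(y-hZ_1/s)^2\}\le\min(n/2,\ hZ_1y/s).$$

Completing the square against $\phi(Z_1)$, we obtain a bound that covers both cases:

$$hY_1\le C(1+s^{-1})\exp\bigl[C\min\{n,\ h^2(X_1-\bar X)^2/s^4\}\bigr].\tag{5.7}$$

For any fixed $s_0\in(0,1)$, the right side has bounded fourth moment on $\{s\ge s_0\}$ once $h$ is small. This is because $E\exp\{\lambda(X_1-\bar X)^2/4\}\le E\exp(\lambda X_1^2)$ by convexity.

If $s\le t$, some $X_j$ lies within $t$ of $\bar X$, and then $\sum_i(X_i-X_j)^2\le2nt^2$. A ball of radius $t\sqrt{2n}$ in $\mathbb R^{n-1}$ has volume at most $(Ct)^{n-1}$. Since $f$ is bounded, conditioning on $X_j$ and summing over $j$ gives $\Pr(s\le t)\le(C_1t)^{n-1}$ for a constant $C_1$.

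Summing over the ranges $2^{-l-1}s_0\le s<2^{-l}s_0$, $l\ge0$, we find that for $n\ge6$ the fourth moment of (5.7) on $\{s<s_0\}$ is at most $Cs_0^{-4}e^{Cn}(C_1s_0)^{n-1}$. The constants do not depend on $s_0$, so this is bounded when $s_0$ is small enough. □
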